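\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\W}{\mathbf{W}}
\newcommand{\f}{\mathbf{f}}

\begin{document}

\title{Exact sampling for multi-server queues with infinite-variance service times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algorithms of Blanchet, Dong and Pei and of Blanchet, Pei and Sigman sample the stationary workload vector of the FIFO $GI/GI/c$ queue in finite expected time when service times have a moment of order $2+\epsilon$. We show that moments of order $1+\epsilon$ are enough if the service and interarrival distributions are piecewise monotone, and that the running time can even be given a finite moment of any prescribed order. Every load $\rho<c$ is covered; when $\rho$ is an integer we require all moments of the interarrival time to be finite. In particular the result applies to every stable $M/G/c$ queue with Pareto service times. The mean number of customers in such a queue may be infinite, so most of them must never be generated. Our main tool is a method for simulating $n$ steps of the queue exactly at cost $O(n^{\delta})$, for any $\delta>0$.
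\end{abstract}

\section{Introduction}

An \textit{exact simulation} algorithm for a queue stops after a finite amount of work and returns a state whose law is precisely the stationary one. Most such algorithms rest on \textit{coupling from the past}, due to Propp and Wilson \cite{PW}, or on its dominated version \cite{Ken}. For the first-in-first-out (FIFO) queue with $c$ servers and Poisson arrivals, they were found by Sigman \cite{Sig1,Sig2} and by Connor and Kendall \cite{CK}. Renewal arrivals were treated by Blanchet, Dong and Pei \cite{BDP}, who dominate the queue by a vacation system, and by Blanchet, Pei and Sigman \cite{BPS}, who use random assignment. Both papers build on the random walk sampler of Blanchet and Wallwater \cite{BW}. Both obtain a finite expected running time when the service time $S$ satisfies $E(S^{2+\epsilon})<\infty$, under a further condition on the interarrival time $T$ (see Propositions 4.1 and 4.2 of \cite{BPS}). Under moments of order $1+\epsilon$, only almost sure termination is asserted in \cite{BDP}. We know of no stronger published result for this model.

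A sharper analysis of these algorithms cannot close the gap. Let $\rho=E(S)/E(T)$ lie strictly between the integers $k$ and $k+1\le c$. The mean stationary delay is finite if and only if the minimum of $c-k$ independent variables with the equilibrium distribution of $S$ has a finite mean (Foss and Korshunov \cite{FK}; see also \cite{SW}). For Pareto service times of index $\alpha\le 1+1/(c-k)$, the mean delay and the mean queue length are therefore infinite. Any algorithm that generates a service time for each customer present then has infinite expected cost.

In this paper we get past that obstacle. Assume moments of order $1+\epsilon$ and piecewise monotone distributions, and, if $\rho$ is an integer, that $T$ has all moments. Theorem \ref{main} gives, for every $p$, an exact sampler whose running time has a finite $p$th moment. Coalescence may lie $n$ customers in the past, with $E(n)=\infty$, but we cross those customers at cost $O(n^\delta)$. To do so we sample sums of service times instead of individual ones, and we use a coupling under which a group of busy servers forgets everything except its total work.

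Several ingredients are borrowed. Generating a random sequence on demand, by repeatedly splitting its sum, goes back at least to Goldreich, Goldwasser and Nussboim \cite{GGN}. Sampling a sum through its characteristic function, with comparisons refined only as needed, follows Devroye \cite{Dev,DevSum}. We find minima of a random walk from the description of its convex minorant by Spitzer \cite{Spi} and Abramson and Pitman \cite{AP}; stick-breaking was used to simulate extrema in \cite{GMU}. Our coupling is a variant of the splitting technique for Harris chains \cite{Num}. The remote past is handled by separating big jumps from exponentially tilted paths, as in \cite{BW}.

The result has limits. It needs a shape condition, so it does not contain the theorems of \cite{BDP,BPS}. It leaves open the case of a mere first moment, and that of an integer load with interarrival times lacking some moment. Finally, our constants are very large, and we make no claim of practical efficiency.

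\section{The FIFO $GI/GI/c$ model}

The service times $S_n$ and interarrival times $T_n=t_{n+1}-t_n$ are independent iid sequences with distributions $G$ and $A$. We choose the time unit so that $E(T)=1$, and assume $0<\rho=E(S)<c$. The Kiefer-Wolfowitz workload vector satisfies
\begin{equation}\label{KW}
\W_{n+1}=\mathcal R(\W_n+S_n\mathbf e-T_n\f)^+,
\end{equation}
where $\mathbf e=(1,0,\ldots,0)$, $\f=(1,\ldots,1)$, and $\mathcal R$ sorts coordinates in increasing order. The right side increases with $\W_n$ and $S_n$ and decreases with $T_n$. Started from $\mathbf 0$, the chain converges in distribution to its stationary law $\pi$ \cite{KW}. The \textit{saturated} recursion is (\ref{KW}) with every $T_n$ replaced by $0$.

\subsection{Assumptions}

Fix $\epsilon\in(0,1]$. Call a distribution \textit{piecewise monotone} if it consists of finitely many atoms and a density in $L^{1+\epsilon}$ that is monotone on each of finitely many intervals covering $(0,\infty)$. Deterministic, uniform, gamma, Weibull, lognormal and Pareto distributions all qualify, for small $\epsilon$. We assume throughout:
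\begin{itemize}
\item[(A1)] $E(S^{1+\epsilon})+E(T^{1+\epsilon})<\infty$.
\item[(A2)] $G$ and $A$ are piecewise monotone, and $G$ has no atoms.
\item[(A3)] If $\rho$ is an integer, then all moments of $T$ are finite.
\end{itemize}

We count operations as in \cite{Dev}. Drawing a uniform variable, arithmetic and comparisons on reals, and evaluating elementary functions or the gamma function each cost one unit. So does each of the following, for $G$ and for $A$:
\begin{itemize}
\item evaluating the density;
\item finding where a monotone piece of the density crosses a given level;
\item evaluating the truncated transform $\int_{[0,x]}e^{i\xi y}G(dy)$, and likewise for $A$.
\end{itemize}
(The algorithm of \cite{BW} uses truncated exponential moments instead.) The algorithm may use finitely many constants that depend on $G$, $A$, $c$ and $p$. Binomial and hypergeometric variables are drawn by rejection, with a uniformly bounded expected number of trials \cite{DevLC}.

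The letter $C$ denotes constants that may change from line to line. An event holds \textit{with high probability} (whp) if it fails with probability $O(n^{-j})$ for every $j$.

\subsection{Bounds over a stretch of customers}

We shall apply (\ref{KW}) with any number $m\le c$ of servers. A state $w$ then has \textit{height} $w(m)$, \textit{spread} $s(w)=w(m)-w(1)$ and \textit{total} $|w|=\sum_i w(i)$. A \textit{stretch} is a set of consecutive customers. We write $\sigma$ and $\theta$ for the sums of its service and interarrival times.

\begin{lemm}\label{bounds}
Suppose that a stretch with service times at most $b$ takes $w$ to $w'$. Then:
\begin{itemize}
\item[(a)] the spread never exceeds $\max(s(w),b)$, and $s(w')\le\max(s(w)-\sigma/m+b,\ b)$;
\item[(b)] $|w'|-|w|-\sigma+m\theta$ is the total idle time of the servers, and lies in $[0,m\theta]$;
\item[(c)] $w'(m)\le\max(w(m)+\sigma/m-\theta,\ \sigma/m+b)+b$.
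\end{itemize}
\end{lemm}

\begin{proof}
The starting times $t_k+W_k(1)$ are nondecreasing. Let $u$ and $u'$ be their values at the two ends of the stretch. Work present at the beginning is finished by time $u+s(w)$. The jobs of the stretch are processed within $[u,u'+b]$, so $\sigma\le m(u'+b-u)$. Since $s(w')\le\max(u+s(w)-u',b)$, (a) follows. Part (b) is conservation of work.

For (c), we may raise $w$ to $w(m)\f$, so that the spread is at most $b$ throughout. If no server idles, then $|w'|=mw(m)+\sigma-m\theta$. Otherwise the total is at most $mb$ just after the last step with idleness, and $|w'|\le mb+\sigma$. Finally, $w'(m)\le|w'|/m+b$.
\end{proof}

Let $v$ be the smallest of $\rho/c$ and the numbers $|1-\rho/m|$ with $1\le m\le c$, $m\ne\rho$. Choose $K\ge1$ with $E(T\wedge K)\ge1-v/8$ and $E(S\wedge K)\ge\rho-1/16$, and put $B=K+1$. Given $\eta>0$, let $\underline x\le x<\overline x$ be the neighbours of $x$ in the \textit{grid} $0,\eta,\eta(1+\eta),\eta(1+\eta)^2,\ldots$. Put $Z=\overline S/c-\underline T\wedge K$. Fix $\eta\le v/(8B)$ so small that
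\begin{equation}\label{eta}
E(Z)\le-3v/4,\qquad E(\underline S\wedge K)\ge\rho-1/8,\qquad E(\overline T)\le1+1/(8c).
\end{equation}
Unless we say otherwise, $b$ is the largest $\overline S_k$ in the stretch at hand.

A stretch of $\lambda$ customers is \textit{typical} if $|\sigma-\rho\lambda|$, $|\theta-\lambda|$ and $b$ are all at most $\eta\lambda$. By (A1) and the inequality of von Bahr and Esseen, this fails with probability at most $C\lambda^{-\epsilon}$. Let $x$ denote either the spread or, when $m>\rho$, the height. By Lemma \ref{bounds}, a typical stretch takes $x$ to a value
\begin{equation}\label{star}
x'\le\max(x-v\lambda/2,\ B\lambda).
\end{equation}

\begin{lemm}\label{funnel}
Suppose that (\ref{star}) holds on consecutive stretches of lengths $\lambda_{j-1},\lambda_{j-2},\ldots,\lambda_i$, and that $\lambda_{k+1}\le(1+2\eta)\lambda_k$ for all $k$. If $x\le B\lambda_j$ at the beginning, then $x\le B\lambda_i$ at the end.
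\end{lemm}

\begin{proof}
Use induction and $B\lambda_{k+1}-v\lambda_k/2\le B\lambda_k$.
\end{proof}

A stretch \textit{merges} $x$ if it takes $x\f$ and $\mathbf 0$ to the same state. By monotonicity, it then takes every state of height at most $x$ there. The next fact is classical (compare \cite{Whi}).

\begin{lemm}\label{merge}
If $m\ge\rho$ and $x>0$, every sufficiently long stretch merges $x$ with positive probability.
\end{lemm}

\begin{proof}
As $G$ has no atoms, $P(S\le y)>0$ for some $y<m$. Also $P(T\ge1)>0$. Suppose that all $S_k\le y$ and all $T_k\ge1$. The delays are then at most those of the queue with $S_k=y$ and $T_k=1$ started from $x\f$. These satisfy $D_{k+m}=(D_k+y-m)^+$, so they vanish from some index $k'$ on. After $k'+m+\lceil x\rceil$ steps, both trajectories contain only customers who began service on arrival, and so they agree.
\end{proof}

\section{Generating the input}

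Fix a small $\gamma>0$. A \textit{segment} is a stretch of $n$ customers divided into \textit{blocks} of $d$ customers, where $d$ is of order $n^\gamma$. Blocks are divided into \textit{groups} of $r$ customers, where $r$ is a constant chosen below. We may assume that $n$ is large, since short segments can be simulated directly.

\subsection{A coupling that preserves total work}

Choose an interval $J=[a-\zeta,a+\zeta]$, with $0<\zeta<a/2$, that lies between two neighbouring grid points and on which the density $g$ of $G$ is at least $g_0>0$. Let $r\ge4ac/\zeta$ be a multiple of $c!$, and let
\[
\mathcal E=\{x\in\mathbb R^r:\ |x_k-a|\le\zeta/(2r)\mbox{ for all }k\}.
\]
Given $x\in\mathcal E$ and $m\le c$, cut $x$ into $m$ lists of $r/m$ jobs, with sums $x^{(1)},\ldots,x^{(m)}$.

Let $w$ be a state with $w(m)-w(1)\le2a$, and let $\bar w$ be the average of its $m$ lowest coordinates. Subtract $(w(i)-\bar w)m/r$ from each job in list $i$. The jobs stay in $J$. If server $i$ works through list $i$ from time $w(i)$ on, it finishes at time $\bar w+x^{(i)}$. These times differ by at most $\zeta$, while every job is longer than $\zeta$. So every job starts before any list is finished.

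Let $\Phi(x)\in J^r$ list the altered jobs in order of starting time, with ties broken by server number. The saturated $m$-server recursion fed with $\Phi(x)$ reproduces the schedule just described, so $x$ can be recovered from $\Phi(x)$. The map $\Phi$ preserves the sum of the coordinates. It also preserves Lebesgue measure, being piecewise a translation followed by a permutation.

A group whose service times were drawn as $x$ is \textit{marked} with probability
\[
d^{-4}\prod_{k=1}^r g_0I(x_k\in J)/g(x_k).
\]
Its mark is then uniform on $\{\pm1,\ldots,\pm c\}$. The group \textit{uses} the service times $x$, with two exceptions, both of which require that it finds a state with $w(m)-w(1)\le2a$:
\begin{itemize}
\item if its mark is $m$ and $x\in\mathcal E$, it uses $\Phi(x)$;
\item if its mark is $-m$ and $x\in\Phi(\mathcal E)$, it uses $\Phi^{-1}(x)$.
\end{itemize}
A group with mark $m$ and $x\in\mathcal E$ is called an \textit{$m$-equalizer}.

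\begin{lemm}\label{coupling}
For each fixed initial state, the service times used are iid with law $G$ and independent of the interarrival times. The rule changes neither the sum over a group nor any $\underline S_k$ or $\overline S_k$. It is unaffected by adding a constant to all coordinates of $w$.
\end{lemm}

\begin{proof}
Given that a group is marked, its pair $(x,\mbox{mark})$ is uniform. For each $w$, the rule exchanges $\mathcal E\times\{m\}$ and $\Phi(\mathcal E)\times\{-m\}$ by measure-preserving maps. Hence, given the earlier groups and all interarrival times, the vector used has the law of the vector drawn. The rest is immediate.
\end{proof}

From now on the queue is fed with the service times used, and stretches consist of whole groups. This coupling is not monotone. However, Lemma \ref{bounds} holds for any input and involves only quantities that the rule preserves. We use merging only on unmarked stretches.

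\subsection{Queries}

We partition each of $G$ and $A$ into \textit{cells}. Each atom is a cell. The other cells are the intersections of an interval of monotonicity, the $j$th grid interval, and the set where the density lies in $[2^l,2^{l+1})$. List them in order of $j+|l|$.

The mass of the cells with $j+|l|>t$ is exponentially small in $t$. For large $j$ this follows from (A1), and for large $l$ from the $L^{1+\epsilon}$ condition. For negative $l$, note that $\{g<2^l\}$ has mass at most $2^{l/2}+P(S>2^{-l/2})$. Thus whp a segment meets only the first $\log^4n$ cells.

Put $R_j=\sum_{k<j}(S_k-\rho T_k)$. The algorithm sees a segment only through the following \textit{queries}:
\begin{itemize}
\item[(Q1)] $\sigma$, $\theta$ and $b$ for a given stretch;
\item[(Q2)] the data and the mark of a given group;
\item[(Q3)] the minimum of $R_j$ over the block boundaries $j$ in a given range;
\item[(Q4)] for each cell, the least and greatest number of customers that a block has in it.
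\end{itemize}

\begin{prop}\label{queries}
For every $p\ge1$, a segment can be generated on demand, with its correct law, in such a way that the cost of every query is bounded by one random variable $\Xi$ with $\|\Xi\|_p\le Cd^3$.
\end{prop}

The construction is given in Appendix \ref{steps}. Since $\Xi$ bounds all queries at once, they may be chosen adaptively.

\section{Simulating forwards in time by skipping customers}

\subsection{Probes}

Let $\lambda_j=r\lceil\lambda_*(1+\eta)^j\rceil$. We take $\lambda_*$ so large that $\lambda_{j+1}\le(1+2\eta)\lambda_j$, and that stretches of lengths $\lambda_0,\lambda_1,\ldots$ are all typical with probability at least $1/2$.

Given $\lambda$, let $j$ be least with $\lambda_j\ge\lambda$. A \textit{probe of size $\lambda$} is a stretch made of pieces of lengths $\lambda_{j-1},\ldots,\lambda_0$, followed by a closing piece of fixed length $r_1$. For large $\lambda$ it has at most $2\lambda/\eta$ customers. We use probes in two ways.
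\begin{itemize}
\item A \textit{height probe}, for $m>\rho$, succeeds if the first $j$ pieces are typical and the closing piece is unmarked and merges $B\lambda_0$.
\item A \textit{spread probe} succeeds if the first $j$ pieces are typical, the service times of the closing piece lie in $J$, and its last group is an $m$-equalizer.
\end{itemize}
Choose $r_1$ large enough for Lemma \ref{merge} with $x=B\lambda_0$, and so that $(r_1-r)a/(2c)\ge B\lambda_0+2a$.

\begin{lemm}\label{probe}
There is $p_0>0$, not depending on $\lambda$, $d$ or $\gamma$, such that a height probe succeeds with probability at least $p_0$, and a spread probe with probability at least $p_0d^{-4}$.

A successful height probe takes all states of height at most $B\lambda$ to one known state. In the saturated recursion, a successful spread probe takes a state of spread at most $B\lambda$ to a state that can be computed from its total.
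\end{lemm}

\begin{proof}
The closing piece has fixed length and is independent of the other pieces, which gives the probabilities. By Lemma \ref{funnel}, the height or spread is at most $B\lambda_0$ when the closing piece begins. This settles the height probe. For the spread probe, Lemma \ref{bounds}(a) with $b=2a$ shows that the equalizer finds a spread of at most $2a$. It therefore leaves the workloads $\bar w+x^{(i)}$, and $m\bar w$ is the initial total plus the intervening service times.
\end{proof}

\subsection{Algorithm for crossing a stretch}

Fix $\beta$ with $1/(1+\epsilon)<\beta<1$, and put $\epsilon_1=\beta(1+\epsilon)-1$. Fix an integer $k_1$ with $k_1\epsilon_1\ge1$ and $k_1(1-\beta)\ge8$.

A \textit{window} of level $k\ge k_1$ is a stretch of $\ell=d^k$ customers. Put $\ell'=\ell/d^7$. Divide the window into $d^6$ equal parts, and start a probe of size $2\ell'$ at the beginning of each of the last $d^5$ parts. These probes are disjoint.

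Suppose that the window finds the $c$ servers in state $w$. Server $i$ is \textit{active} if $w(i)\le w(1)+\ell^\beta$. Let $m$ be the number of active servers. The window is \textit{isolating} if $b\le\ell^\beta$ and either $m=c$ or
\[
w(m+1)>w(m)+\sigma+\theta.
\]
In an isolating window the other servers receive no jobs, and their workloads simply decrease with time. The active servers follow the $m$-server recursion, with spread at most $\ell^\beta\le\ell'/d$.

The following \textit{shortcuts} compute the exact state at a point in the second half of the window. For the saturated recursion there is one.
\begin{itemize}
\item[(S0)] If the window is isolating and a spread probe for $m$ succeeds, move to the end of that probe, using Lemma \ref{probe}.
\end{itemize}
For the ordinary recursion there are three.
\begin{itemize}
\item[(S1)] If $w(1)\ge\theta$, no server can idle in the window. Cross it with the saturated version of the algorithm below, and subtract $\theta\f$.
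\item[(S2)] Suppose that the window is isolating, $m>\rho$, $w(m)\le2B\ell'$, and the $d^7$ consecutive stretches of length $\ell'$ are typical. By (\ref{star}), every probe finds an active height of at most $2B\ell'$. If a height probe succeeds, move to its end.
\item[(S3)] If the window is isolating and $m=\rho$, try the procedure of Section \ref{integer}.
\end{itemize}

\noindent\textbf{Algorithm} {\small ADVANCE}: given a state $w$, a level $k$ and a stretch $I$ of at most $d^{k+1}$ customers, return the state at the end of $I$.
\begin{enumerate}
\item If $k<k_1$, apply the recursion one group at a time and stop.
\item While at least $d^k$ customers remain, consider the window formed by the next $d^k$ of them. Take a shortcut if one applies. Otherwise cross the window by calling {\small ADVANCE} at level $k-1$.
\item Cross the remaining customers by calling {\small ADVANCE} at level $k-1$.
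\end{enumerate}
The initial call uses the largest $k$ with $d^k\le n$. Every shortcut is justified by the conditions that it checks, so the output is always correct.

\begin{prop}\label{fast}
There is a constant $\nu$, not depending on $p$ or $\gamma$, with the following property. The cost of {\small ADVANCE}, for all initial states and all stretches of a segment, is bounded by one random variable $Y$ with $\|Y\|_p\le Cd^\nu$.
\end{prop}

The proof is in Appendix \ref{proofs}. Taking $\gamma=\delta/\nu$, we see that $\W_n$ can be drawn exactly, from any initial state, at a cost whose $L^p$ norm is $O(n^\delta)$.

\section{Simulating exactly from $\pi$}

Divide the customers before time $0$ into independent segments numbered $k_0,k_0+1,\ldots$, going backwards. Segment $k$ has block length $d_k$ and length $n_k$, where
\[
d_k=r\lceil(1+\eta/4)^{\gamma k}\rceil,\qquad n_k=d_k\lceil(1+\eta/4)^k/d_k\rceil .
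\]
Call a segment of length $n$ \textit{calm} if $b\le n^\beta$ and $\sum Z_i\le-5vn/8$. A calm segment has $\sigma/c-\theta\le-5vn/8$ and $\sigma/c\le Kn$. So if $k_0$ is large, Lemma \ref{bounds}(c) shows that every calm segment satisfies (\ref{star}) for the height of the $c$-server queue. We also take $k_0$ so large that $n_{k+1}\le(1+2\eta)n_k$ for all $k\ge k_0$.

\begin{lemm}\label{flags}
There is $\kappa>0$, not depending on $p$ or $\gamma$, for which the following holds when $k_0$ is large. We can generate a finite random set of \textit{flagged} indices, at a cost having all moments, such that $k$ is flagged with probability at most $e^{-\kappa k}$. The segments can then be generated independently, with their correct laws and as in Proposition \ref{queries}, so that every unflagged segment is calm.
\end{lemm}

This is proved in Appendix \ref{steps}. The sampler has three steps.
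\begin{enumerate}
\item Generate the flagged set. Let $k^*$ be its largest element, or $k_0$ if it is empty.
\item For $k=k^*,k^*+1,\ldots$, examine the height probe with $m=c$ and size $n_{k+1}$ that starts at the beginning of segment $k$. Let $N$ be the first $k$ for which this probe ends by time $0$ and succeeds.
\item Take the state in which that probe ends, and carry it to time $0$ with {\small ADVANCE}, one segment at a time. Output the result.
\end{enumerate}
Let $\tau$ be the total number of operations.

\begin{theo}\label{main}
Suppose that $\rho<c$ and that (A1)--(A3) hold. For every $p\ge1$ the parameters can be chosen so that the output has distribution $\pi$ and
\[
E(\tau^p)<\infty .
\]
\end{theo}

The proof is in Appendix \ref{proofs}.

\section{The case when $\rho$ is an integer}\label{integer}

It remains to describe (S3). Here the $m=\rho$ active servers are critically loaded, so the law of large numbers does not tell us when they idle. We use the walk $R$ instead. The key point is that the other $m-1$ servers are overloaded whenever one server is held by a long job. Long jobs therefore cause little idleness.

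In this section all states refer to the $m$ active servers. After simulating two partial blocks directly, we may assume that the window runs from a block boundary $i_0$ to a block boundary $j_0$. For a boundary $j$, define
\[
M_j=\min\Big(R_{i_0}-|\W_{i_0}|,\ \min_{i_0\le u\le j}R_u\Big),\qquad X_j=R_j-M_j,
\]
where $u$ runs over boundaries. Put $h=4m(2m+1)d$. Call a boundary $j$ \textit{low} if $j=i_0$ or $X_j\le h$. Call a block \textit{regular} if
\begin{equation}\label{regular}
\theta\le\Big(1+\frac1{4m}\Big)d\qquad\mbox{and}\qquad\sum\underline S_k\wedge K\ge\Big(m-\frac14\Big)d.
\end{equation}

\begin{lemm}\label{idle}
Suppose that $d>2mK$ and all blocks are regular. Then $X_j\le|\W_j|\le X_j+h$ at every boundary, and idleness occurs only in the $2m+1$ blocks that follow a low boundary.
\end{lemm}

\begin{proof}
The lower bound follows from Lemma \ref{bounds}(b). Suppose that a server idles in the step ending at $i$, so that $W_i(1)=0$. Assume first that $i\ge i_0+2md$, and let $u$ be the boundary with $2md\le i-u<(2m+1)d$. Then $t_i-t_u\le h/(2m)$.

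We claim that $W_u(m)\le t_i-t_u$. Otherwise one server is occupied with old work until after $t_i$. Customers $u,\ldots,i-1$ all start by time $t_i$, so they start on the other $m-1$ servers. On each of these, all but the last of their jobs are completed by $t_i$. Hence
\[
2m\Big(m-\frac14\Big)d\le\sum_{k=u}^{i-1}\underline S_k\wedge K\le(m-1)(t_i-t_u+K)\le(2m+1)\Big(m-\frac34\Big)d+mK.
\]
This gives $3d/4\le mK$, a contradiction. Thus $X_u\le|\W_u|\le h/2$, and $u$ is low.

If the step ending at $i$ is the last one with idleness before $j$, then Lemma \ref{bounds}(b) gives
\[
|\W_j|\le|\W_u|+R_j-R_u+m(t_i-t_u)\le X_j+h.
\]
If $i<i_0+2md$, or if there is no idleness, the idle time since $i_0$ is at most $h/2$. Then $|\W_j|\le|\W_{i_0}|+R_j-R_{i_0}+h/2\le X_j+h$.
\end{proof}

\begin{lemm}\label{critical}
There is a constant $C$ such that:
\begin{itemize}
\item[(a)] $P(R_j\le-\sqrt j/C)\ge1/(Cj)$ for all $j\ge1$;
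\item[(b)] for $x\ge1$, with ordinary iid input, a stretch of at least $Cx^2$ customers merges $x$ with probability at least $x^{-6}/C$.
\end{itemize}
\end{lemm}

\begin{proof}
The walk has mean zero, so the Marcinkiewicz-Zygmund inequality gives $E(R_j^-)=E|R_j|/2\ge\sqrt j/C$. Also $E((R_j^-)^2)\le m^2j^2E(T^2)$. The Paley-Zygmund inequality now gives (a).

For (b), let $x$ exceed a large constant $x_0$, and use blocks of length $d'=\lfloor x^{1/3}\rfloor$. By (a), for a suitable multiple $j$ of $d'$ of order $x^2$, we have $R_j\le-mx$ with probability at least $x^{-2}/C$. By (\ref{eta}), (A3) and Rosenthal's inequality, the probability that one of these blocks is irregular decays faster than any power of $x$. So both $R_j\le-mx$ and regularity hold with probability at least $x^{-3}$. On that event $X=0$ at the boundary where $R$ is least, and Lemma \ref{idle} bounds the height there by $4m(2m+1)d'\le\sqrt x$.

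Repeat this with $x^{1/2},x^{1/4},\ldots$, using the strong Markov property. The height falls to $x_0$ or less within $Cx^2$ steps, with probability at least $x^{-3(1+1/2+\cdots)}=x^{-6}$. Lemma \ref{merge} completes the proof.
\end{proof}

Put $H=d^{12}$. The procedure for (S3) is as follows. All searches are done by bisection with (Q3).
\begin{enumerate}
\item Bound the two sums in (\ref{regular}) for all blocks at once, using the extreme counts from (Q4) and the grid points around each cell. Give up unless this proves that all blocks are regular.
\item Find the first boundary $u_1$ with $M_{u_1}\le M_{j_0}+H$. If $u_1=i_0$, go to Step 4.
\item List the boundaries after $u_1$ at which $R$ reaches a new minimum. At those numbered $d^2,2d^2,\ldots,d^{10}$, test whether the next $d^3$ customers are unmarked and merge $h$. Move to the end of a successful test, or give up if there is none.
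\item Regard the current boundary as low, and list the later low boundaries. Simulate directly the $2m+1$ blocks after each. Cross the gaps between them as in (S1).
\end{enumerate}
In Step 3, a regular block lowers $R$ by at most $2md$. So there are at least $H/(2md)-1\ge d^{10}+d^2$ new minima, and the tests lie inside the window. At each new minimum $X=0$, so the height is at most $h$, and a successful test determines the state. In Step 4, the next low boundary after $u$ is the first $j>u$ with $R_j\le M_u+h$. The gaps contain no idleness, by Lemma \ref{idle}.

\begin{lemm}\label{S3}
With high probability, for all windows and initial states, this procedure does not give up, and it makes at most $Cd^{61}$ queries and calls to the saturated version of {\small ADVANCE}.
\end{lemm}

\begin{proof}
With high probability, at most $\log^4n$ cells occur, every count in every block is within $d^{2/3}$ of its mean, and, by (A3), every $\overline T_k\le d^{1/6}$. Then (\ref{eta}) shows that Step 1 succeeds.

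Fix a boundary $u_1$. The tests of Step 3 begin at stopping times and do not overlap. By Lemma \ref{critical}(b), and since $d^3$ customers are unmarked with probability at least $1/2$, each test succeeds with conditional probability at least $d^{-7}$. All $d^8$ of them fail with probability at most $e^{-d}$. Take a union bound over $u_1$.

Every low boundary $j>u_1$ satisfies $M_{j_0}\le R_j\le M_{j_0}+2H$. Suppose that there are more than $H^5$ of them, and let $u$ be the first. Then the walk, observed at boundaries after $u$, visits $(-\infty,R_u+2H]$ at least $H^5$ times before it goes below $R_u-2H$. By Lemma \ref{critical}(a), after each visit it falls by more than $4H$ within $CH^2$ customers with probability at least $H^{-2}/C$. There are at least $H^3/C$ disjoint such attempts. So for fixed $u$ the event has probability at most $e^{-H/C}$, and a union bound over $u$ applies. Step 4 therefore handles $O(d^{60})$ low boundaries, with $O(d)$ queries and calls for each.
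\end{proof}

\appendix
\section{Appendices}

\subsection{Detailed algorithm steps}\label{steps}

\subsubsection{Sums within one cell}

After an affine change of variable, a cell that is not an atom has a monotone density $f$ on $[0,1]$ with $1/2\le f\le2$. We can evaluate $f$ and its characteristic function $\varphi$. Let $V_k$ be the sum of $k$ independent variables with density $f$, and let $f_k$ be its density.

\begin{lemm}\label{bridge}
For every $q\ge1$ we can draw $V_k$, and we can draw $V_l$ given $V_k$ for any $l<k$, at a cost whose $q$th moment is at most $C_qk^3$. The moment includes averaging over $V_k$, and $C_q$ does not depend on $f$.
\end{lemm}

\begin{proof}
\textit{Approximating $f_k$.} Fix an integer $k_*\ge24q$. Monotonicity gives $|\varphi(\xi)|\le4/|\xi|$, and $f\ge1/2$ gives $|\varphi(\xi)|\le1/2+|\sin(\xi/2)/\xi|$. Hence $|\varphi(\xi)|^2\le(1+c_0\xi^2)^{-1}$ for an absolute constant $c_0>0$. For $k\ge k_*$ it follows that
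\[
|\varphi(\xi)|^k\le(1+c_0k\xi^2/k_*)^{-k_*/2}.
\]
So $f_k$ and $f_k'$ are bounded by a constant, which implies $f_k(x)^2\le CP(|V_k-x|\le1)$. Hoeffding's inequality then gives $f_k(x)\le C\exp(-(x-EV_k)^2/(2k))$.

For $\Lambda\ge1$, let $\omega=\pi/(\Lambda\sqrt k)$, where $\pi$ now has its usual meaning. Consider the function equal to
\[
\frac1{2\Lambda\sqrt k}\sum_{|j|\le\Lambda^2}\varphi(j\omega)^ke^{-ij\omega x}
\]
within distance $\Lambda\sqrt k$ of $k^2\,\mathrm{Im}\,\varphi(1/k)$, and to zero elsewhere. This centre is within $1$ of $EV_k$. By Poisson summation and the two bounds above, the function is uniformly within $C\Lambda^{1-k_*}$ of $f_k$.

Now let $\phi$ be one of the following, where every index is at least $k_*$:
\[
f_k(x)\ \mbox{ or }\ f_l(x)f_{k-l}(V_k-x)\ \mbox{ on }[0,k],\qquad f_{k-1}(V_k-x)\ \mbox{ on }[0,1].
\]
Products of trigonometric polynomials integrate in closed form. So $\phi(x)$ and $\int_0^x\phi$ can be computed with error $\delta$ at cost $C(k/\delta)^{5/k_*}$. The function $\phi$ has a bounded Lipschitz constant $L$. Its mass $z$ is either $1$ or at least $f_k(V_k)/2$, so $E(1/z)\le2k$.

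\textit{Sampling from $\phi/z$.} Draw a uniform $U$, and locate the $U$-quantile $x_U$ by dyadic bisection, refining each comparison until it is conclusive. Stop at the first interval of length $2^{-j}\le1$ for which the value $y$ of $\phi$ at the left end, computed with error $2^{-j}$, is at least $3(L+1)2^{-j}$. This test depends only on the interval. Hence we select an interval from a fixed partition, with the correct probability. On that interval $2y/3\le\phi\le4y/3$. Draw from it by rejection, again refining comparisons as needed.

For any $j\ge1$, this procedure ends with at most $j$ rejection trials, and with no error tolerance below a constant times $4^{-j}$, unless one of the following occurs:
\begin{itemize}
\item $\phi(x_U)\le C2^{-j}$;
\item $Uz$ is within $C4^{-j}$ of $\int_0^x\phi$ for some multiple $x$ of $2^{-j}$;
\item the first $j$ trials are rejected, or one of their comparisons is within $C4^{-j}$ of equality.
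\end{itemize}
Given $V_k$, the first two events have probability at most $Ck2^{-j}/z$, and the third at most $Cj2^{-j}$. So the cost exceeds $C(k4^j)^{6/k_*}$ with probability at most $Ck^2j2^{-j}$. This gives the moment bound.

\textit{Small indices.} The first two choices of $\phi$ prove the lemma when $k$, $l$ and $k-l$ are at least $k_*$. If $k\ge2k_*$ but $l$ or $k-l$ is less than $k_*$, draw the summands of the smaller part one at a time. For each, use the third choice of $\phi$ and accept with probability $f(x)/2\ge1/4$.

If $k<2k_*$, draw all summands. Without conditioning this is plain rejection. Given $V_k$, we may assume $V_k\le k/2$ by reflecting $f$. Propose a uniform point of the simplex $\{x\ge0:\sum x_i=V_k\}$, and accept it with probability $\prod_i(f(x_i)/2)$. The acceptance probability is bounded below, because the points with all $x_i\le2V_k/k$ form a fixed positive fraction of the simplex.
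\end{proof}

\subsubsection{Splitting a set of blocks}

We treat service and interarrival times separately. In a block, the number of customers whose cell comes after the $j$th is a Markov chain in $j$. It starts at $d$, has binomial transitions, and is absorbed at $0$. The \textit{table} of a set of blocks records, for each $j$, how many blocks make each transition at step $j$. Its \textit{summary} consists of its table and the sum of its values in each cell. Summaries are additive.

The table of a set of iid blocks is drawn with $O(d^2)$ binomial variables per cell. The cell sums are then drawn by Lemma \ref{bridge}.

Given a table, all compatible arrays of trajectories are equally likely. So at each step the recorded transitions out of a state are allotted uniformly to the blocks in that state. The table of a subset of prescribed size can therefore be drawn step by step, with $O(d^2)$ hypergeometric variables per cell. Its cell sums are then drawn by Lemma \ref{bridge}. We call this a \textit{split}. Given the two resulting summaries, the two parts are independent.

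To \textit{open} a single block, arrange its cell labels uniformly at random, draw the values one by one by Lemma \ref{bridge}, and then draw the marks.

\subsubsection{Ordering the blocks}

Give each block the weight $\sigma-\rho\theta$. Since $G$ has a density, almost surely no two sets of blocks have the same mean weight. Call an ordering of a set an \textit{arch} if the walk formed by its weights stays above the chord joining its end points. We use two facts, which hold for any fixed weights with distinct subset means (\cite[Theorem 2.1]{Spi} and \cite[Theorem 1]{AP}).
\begin{itemize}
\item Every ordering has exactly one cyclic shift that is an arch.
\item Partition the set as by the cycles of a uniform permutation. Order each part as an independent uniform arch, and list the parts by increasing mean. The result is a uniform ordering.
\end{itemize}
The partition is obtained by repeatedly removing a uniform subset whose size is uniform between $1$ and the number of blocks left.

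Shifting this ordering cyclically gives a uniform arch. The shift simply moves to the front those parts whose mean exceeds the overall mean. For a set of two or more blocks we may condition on there being at least two parts, since a single part is itself a uniform arch.

Apply the second fact to the whole segment, and this construction of arches recursively to the parts. We obtain an ordered tree whose leaves are the blocks and whose nodes, apart from the root, are arches. Given the contents of the blocks, the order of the leaves is uniform. So the ordered blocks are iid, as required.

\begin{proof}[Proof of Proposition \ref{queries}]
Draw the summary of the root. When a node is first needed, generate the summaries of its children by successive splits; these determine their order. A range of blocks is a union of children of nodes on two paths from the root. This answers (Q1) and (Q2), after opening at most two blocks. It also answers (Q3), since the minimum of $R$ over an arch is attained at an end point. The table of the root answers (Q4).

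To bound the cost, imagine the whole tree generated and all blocks opened. The number $j$ of cycles of a uniform permutation of $k$ objects satisfies $E(2^j)=k+1$. The expected size of the part containing a given block halves at each level. So the depth, the largest number of children and the number of cells are at most polylogarithmic in $n$, in every $L^p$. The same holds for the largest number of trials used for a binomial or hypergeometric variable.

The partitions are chosen independently of the contents of the blocks. Hence, given the partitions and the cell labels, each of the at most $Cn^2$ uses of Lemma \ref{bridge} is applied to a sum with its unconditional law. The largest of their costs therefore has $q$th moment at most $Cn^5$. For $q\ge\max(2p,10/\gamma)$, its $L^{2p}$ norm is at most $Cd^{1/2}$. A query needs polylogarithmically many splits and at most two openings, and the bound $Cd^3$ follows.
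\end{proof}

\subsubsection{Flagging the segments that are not calm}

\begin{proof}[Proof of Lemma \ref{flags}]
Calmness is determined by the table. A segment of length $n$ fails to be calm on one of the disjoint events
\[
F_1=\{b>n^\beta\},\qquad F_2=\Big\{b\le n^\beta,\ \sum Z_i>-5vn/8\Big\}.
\]
For each $F_i$ we give a number $q_i$ and a sampler that either rejects or returns a table, with subprobability law $P(\cdot\cap F_i)/q_i$.

Let $q_1=nP(\overline S>n^\beta)\le Cn^{-\epsilon_1}$. Give a uniformly chosen customer a cell conditioned on $\overline S>n^\beta$, and give the others ordinary cells. Accept with probability one over the number of customers having $\overline S>n^\beta$, as in \cite{KLM}. The block of the chosen customer is generated separately and added to the table.

Next let $\vartheta=n^{-\beta}$, and put
\[
\psi=E(e^{\vartheta Z};\overline S\le n^\beta),\qquad q_2=\psi^ne^{5\vartheta vn/8}.
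\]
The constant $\psi$ is computed from finite sums over the grid. Draw the cells of all customers from the law with density $e^{\vartheta Z}I(\overline S\le n^\beta)/\psi$. On $F_2$, accept with probability $\exp(-\vartheta(\sum Z_i+5vn/8))$, and otherwise reject. We have $\vartheta E(Z^2;\overline S\le n^\beta)\to0$. So (\ref{eta}) and the inequality $e^y\le1+y+y^2$ for $|y|\le1$ give $q_2\le\exp(-vn^{1-\beta}/16)$ for large $n$.

Put $\kappa=\frac12\epsilon_1\log(1+\eta/4)$. Flag the indices hit by a Poisson process on $\{k\ge k_0\}$ with intensity $e^{-\kappa k}$; compare \cite{BNV}. Its points are a Poisson number of geometric variables. Index $k$ is flagged with probability $\pi_k=1-\exp(-e^{-\kappa k})$. For $k_0$ large, $q_1+q_2\le\pi_k\le1/2$.

At a flagged index, run sampler $i$ with probability $q_i/\pi_k$, for $i=1,2$. If a table is returned, keep it. In all other cases, draw ordinary tables until a calm one appears, at the time the segment is first needed. The resulting tables are independent and have the correct laws.

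The cost of a table still has $L^p$ norm at most $Cd^3$. Indeed, each ordinary draw is calm with probability at least $1/2$, and tilting multiplies cell probabilities by a bounded factor. The probability that the first sampler is run and chooses a given cell is at most $n$ times the mass of that cell.
\end{proof}

\subsection{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition \ref{fast}]
At level $k$, with $\ell=d^k$, call a customer \textit{large} if $\max(\overline S,T)>\ell^\beta$. With high probability, the conclusion of Lemma \ref{S3} holds (when $\rho$ is an integer), and so do the following at every level $k\ge k_1$.
\begin{itemize}
\item[(G1)] Every stretch of $d\ell$ customers has at most $\log^2n$ large ones.
\item[(G2)] Every stretch of at least $\ell'$ customers, none of them large, is typical.
\item[(G3)] Every window has a successful probe of each kind, for each admissible $m$.
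\end{itemize}
For (G1), the expected number of large customers is at most $Cd\ell^{-\epsilon_1}\le C$. For (G2), Bernstein's inequality for the truncated variables bounds the probability of failure by $C\exp(-\ell'/(C\ell^\beta))\le Ce^{-d/C}$. For (G3), it is at most $(1-p_0d^{-4})^{d^5}$. In each case we take a union bound over at most $n^2$ stretches. These events do not involve the initial state. Assume that they hold.

Consider one call at level $k\ge k_1$. The windows that it tries begin at least $\ell/2$ customers apart. We claim that only $O(\log^2n)$ of them admit no shortcut.

An active server stays active when a customer who is not large arrives. Indeed, after the job is added its workload is at most $w(1)+\ell^\beta$, the minimum is at least $w(1)$, and the passage of time does not widen gaps. So between two large customers the number of active servers changes at most $c$ times.

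Remove the groups that contain a large customer or such a change, and call the remaining maximal stretches \textit{phases}. By (G1), $O(\log^2n)$ groups are removed, and each meets $O(1)$ of the windows tried. It therefore suffices to show that in each phase only $O(1)$ windows admit no shortcut.

In a phase the number $m$ of active servers is constant, and the others receive no jobs. So the lowest $m$ coordinates follow the $m$-server recursion and, if $m<c$, the lowest $m+1$ follow the $(m+1)$-server recursion. Windows in the phase are typical, by (G2).

Suppose first that a window is not isolating. Then $m<c$, and the lowest $m+1$ coordinates have spread at most $C\ell$. If the phase lasted for a further $C'\ell$ customers, with $C'$ large, then (G2) and Lemma \ref{bounds}(a) would reduce this spread to at most $\ell^\beta$. Server $m+1$ would then be active, which is impossible. So there are $O(1)$ such windows. In the saturated version, (S0) applies to all the others by (G3), and the claim follows.

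In the ordinary version, consider an isolating window to which (S1) does not apply. It has $w(m)\le\theta+\ell^\beta\le3\ell$. There are three cases.
\begin{itemize}
\item If $m=\rho$, then (S3) applies.
\item Let $m<\rho$. By (G2) and Lemma \ref{bounds}(b), the active total after $\lambda\ge\ell'$ customers of the phase is at least $mv\lambda/2$. So the window begins within $6\ell/v$ customers of the start of the phase.
\item Let $m>\rho$. Starting at the first such window, cut the next $\lambda\ge\ell'$ customers into pieces with lengths between $\ell'$ and $2\ell'$. By (G2) and (\ref{star}), the active height after them is at most $\max(3\ell-v\lambda/2,\ 2B\ell')$. So (S2) applies to every isolating window of the phase that begins at least $6\ell/v$ customers later.
\end{itemize}
This proves the claim.

Each call thus tries at most $2d$ windows and makes $O(\log^2n)$ recursive calls. The depth of the recursion is at most $1/\gamma+1$. So the total number of calls and windows is at most $Cd^2$. A call at the bottom level makes at most $d^{k_1}$ queries. A window needs at most $Cd^{61}$ queries and calls to the saturated version, and that version never calls the ordinary one. The total number of queries and other operations is therefore at most $Cd^{\nu-3}$, where $\nu$ depends only on $k_1$.

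Outside the events above, this number is still bounded by a fixed power of $n$. Hence its maximum over initial states and stretches has $L^{2p}$ norm at most $Cd^{\nu-3}$. Multiply by $\Xi$ and apply the Cauchy-Schwarz inequality, using Proposition \ref{queries} with $2p$ in place of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first bound $N$. For large $k$, the probe examined at index $k$ has at most $2n_{k+1}/\eta$ customers. For fixed $j$, the segments $k,k-1,\ldots,k-j+1$ have total length asymptotic to
\[
(4n_{k+1}/\eta)\big(1-(1+\eta/4)^{-j}\big).
\]
Fix $j$ with $(1+\eta/4)^{-j}<1/3$. For large $k$ the probe lies within these $j$ segments, so probes whose indices differ by multiples of $j$ are independent. By Lemmas \ref{probe} and \ref{flags}, for large $k$,
\[
P(N>2k)\le P(k^*>k)+(1-p_0)^{\lfloor k/j\rfloor}.
\]
Hence $P(N\ge k)\le Ce^{-\kappa'k}$, where $\kappa'>0$ does not depend on $p$ or $\gamma$. In particular $N$ is finite almost surely.

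Next we identify the output. Let $i>N$, and start the queue empty at the beginning of segment $i$. Segments $i,\ldots,N+1$ are unflagged, hence calm. By Lemma \ref{funnel}, the height at the beginning of segment $N$ is at most $Bn_{N+1}$. By Lemma \ref{probe}, this trajectory leaves the successful probe in the state used in Step 3. Its value at time $0$ is therefore the output.

For fixed $i$, Lemma \ref{coupling} shows that this value has the law of the chain (\ref{KW}) after $n_{k_0}+\cdots+n_i$ steps from $\mathbf 0$. As $i\to\infty$, that law converges to $\pi$, while $P(N<i)\to1$. So the output has distribution $\pi$.

Finally we bound the cost. Apart from generating the flags, the algorithm works only on indices $k\le N$. For each of them it generates a table, examines at most one probe, and calls {\small ADVANCE} at most once. The probe needs $O(k^2)$ queries to segments of index at most $k$. By Propositions \ref{queries} and \ref{fast}, applied with $2p$, this work is bounded by a variable $Y_k$ with $\|Y_k\|_{2p}\le Cd_k^\nu$. Therefore
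\[
\|\tau\|_p\le C+\sum_{k\ge k_0}\|Y_k\|_{2p}\,P(N\ge k)^{1/(2p)}\le C+C\sum_{k\ge k_0}(1+\eta/4)^{\gamma\nu k}e^{-\kappa'k/(2p)}.
\]
Since $\nu$ and $\kappa'$ do not depend on $\gamma$, the series converges when $\gamma$ is small enough.
\end{proof}

\end{document}
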